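\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\title[Effective isotropy of involutions]{Effective isotropy of orthogonal involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two orthogonal involutions on a central simple algebra of index $d>1$ in characteristic not $2$. We show that every subvariety of odd degree $\delta$ in its Severi-Brauer variety acquires, over a field extension of odd degree at most $2^{d(d-1)}\delta^d/d!$, a point of degree $d$ whose conjugates are pairwise orthogonal for both involutions. The exponent of $\delta$ and the number of involutions are optimal. As a special case, Karpenko's isotropy theorem holds for two involutions at once, with an explicit bound on the degree of the extension. The proof rests on the parity of a top Chern class.
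\end{abstract}

\maketitle

We prove the following strengthening of Karpenko's isotropy theorem. Here $X(1;A)$ denotes the Severi-Brauer variety of $A$, and subvarieties are closed and integral. Degrees are computed over a splitting field. The degree of a rational map to $X(1;A)$ from a Severi-Brauer variety is the degree of the coprime homogeneous polynomials defining it.

\begin{thm}
\label{main}
Let $D$ be a central division algebra of degree $d>1$ over a field $F$ of characteristic not $2$, and put $m=d(d-1)/2$. Let $\sigma_1,\sigma_2$ be orthogonal involutions, possibly equal, on a central simple algebra $A$ Brauer-equivalent to $D$. Let $Q\subset X(1;A)$ be the scheme of ideals isotropic for both of them. These three conditions are equivalent:
\begin{enumerate}
\item
$\sigma_1$ and $\sigma_2$ have a common nonzero isotropic right ideal over every splitting field of $A$;
\item
$Q$ contains a subvariety of odd degree;
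\item
$\sigma_1$ and $\sigma_2$ have a common nonzero isotropic right ideal over a finite extension $L/F$ of odd degree.
\end{enumerate}
Moreover, the field in $(3)$ can be chosen so that:
\begin{enumerate}
\item[(a)]
$[L:F]\le 4^m\delta^d/d!$, if $Q$ contains a subvariety of odd degree $\delta$;
\item[(b)]
$[L:F]\le (4e)^m/d!$, if $\sigma_1=\sigma_2$ and there is a rational map $X(1;D)\dashrightarrow Q$ of degree $e$.
\end{enumerate}
\end{thm}

A rational map as in (b) is just a point of $Q$ over the function field of $X(1;D)$, so it exists whenever (1) holds. Neither bound involves $F$ or $\deg A$.

Theorem \ref{main} comes from a statement in which $Q$ is replaced by a subscheme that need not be related to the involutions. For an odd degree extension $L/F$, call a closed point of degree $d$ on $X(1;A_L)$ a \emph{frame}. Over a separable closure, a frame consists of $d$ distinct ideals $I_1,\dots,I_d$ (Lemma \ref{frame}). We call it \emph{orthogonal} for $\sigma$ if $\sigma(I_a)I_b=0$ for all $a\ne b$.

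\begin{thm}
\label{general}
Let $A,\sigma_1,\sigma_2$ be as in Theorem \ref{main}. Let $Y\subset X(1;A)$ be a closed subscheme which has a closed point of odd degree over every splitting field of $A$. Then, for some odd degree extension $L/F$, the scheme $Y_L$ contains a frame orthogonal for both $\sigma_1$ and $\sigma_2$. This applies to every subvariety $Y$ of odd degree $\delta$, and in that case one can take $[L:F]\le 4^m\delta^d/d!$.
\end{thm}

In every index, the bound of Theorem \ref{general} is attained, up to a factor depending only on $d$, for infinitely many $\delta$ (Example \ref{sharp}). Both theorems fail for three involutions (Example \ref{three}).

For $\sigma_1=\sigma_2$, the equivalence of (1) and (3) is the main theorem of \cite{K}. It is proved there by means of Chow motives and Steenrod operations, with no estimate of $[L:F]$. Its symplectic analogue is due to Tignol \cite[Appendix]{K}, and its unitary analogue to Karpenko and Zhykhovich \cite{KZ}. In characteristic $2$, the case of quadratic pairs is due to Medhi (see the account in \cite{HL}), and symplectic involutions are treated in \cite{BDQ}. We use none of these results.

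The statement one would most like to have is that $L=F$ will do in Theorem \ref{main}; for one involution this is \cite[Conjecture 5.2]{K00}. It is known in index $2$ by \cite{PSS} and in some small degrees by \cite{BQ}. Nokhodkar \cite{N} has shown that isotropy descends along \emph{Galois} extensions of odd degree. We neither prove nor disprove the conjecture, and our optimality claim for the bound concerns Theorem \ref{general} only.

Two ideas are borrowed. Theorem \ref{general} is an algebraic counterpart of Rattray's theorem \cite{R}, by which an odd continuous self-map of a sphere carries some orthonormal basis to an orthonormal basis. As in the topological treatment of that theorem (see \cite{BK}), an Euler class is evaluated by means of principal axes. The passage from a generic solution of quadratic equations to a $0$-cycle of odd degree was suggested by the version of the Amer-Brumer theorem due to Colliot-Th\'el\`ene and Levine \cite{CTL}.

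\bigskip
We follow \cite{KMRT} for algebras with involution and \cite{F} for intersection theory.

The following notation is kept throughout. Since $D$ has exponent $2$, the integer $d$ is a power of $2$ and the field $F$ is infinite. We choose an orthogonal involution $\tau$ on $D$ and write $S\subset D$ for the space of symmetric elements, so that $\dim S=d+m$. For a nonzero finitely generated right $D$-module $V$, we identify $X(V):=X(1;\End_DV)$ with the variety of submodules of $V$ of reduced dimension $1$. We write $H(V)$ for the affine space of all hermitian forms on $V$, degenerate ones included. Orthogonal involutions on $\End_DV$ are adjoint to the nondegenerate forms.

Over a separable closure $F_s$ we have
$$
D_{F_s}=\End U,\qquad V_{F_s}=\Hom(U,W),\qquad X(V)_{F_s}=\PP(W)
$$
for some vector spaces $U$ and $W$. The spaces $S$ and $H(V)$ become the spaces of symmetric bilinear forms on $U$ and on $W$. Orthogonality of submodules becomes orthogonality of lines.

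In order to treat (a) and (b) together, we take two modules $V_1,V_2$, put $H=H(V_1)\times H(V_2)$, and consider a closed subscheme
$$
Y\subset X(V_1)\times X(V_2).
$$
A subscheme of $X(V)$ is put in this form by the diagonal embedding. Let $Y^{d,\circ}\subset Y^d$ be the open subscheme of $d$-tuples whose images in each $X(V_j)$ are linearly independent. The symmetric group acts freely on it, and we denote the quotient by $\Phi(Y)$. An $R$-point of $\Phi(Y)$ is thus a finite \'etale $R$-algebra $E$ of rank $d$ with a point of $Y(E)$, subject to the independence condition in all geometric fibers. Finally, let
$$
I(Y)\subset\Phi(Y)\times H
$$
be the closed subscheme defined by the condition that, for $j=1,2$, the $d$ points of $X(V_j)$ are pairwise orthogonal for the $j$th form. The scalar products of independent vectors can be prescribed arbitrarily. Hence $I(Y)$ is a subbundle of corank $2m$ in the trivial vector bundle $\Phi(Y)\times H$ over $\Phi(Y)$.

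\begin{proof}[Sketch of Proof of Theorem \ref{general}]
We are looking for points of odd degree in the fibers of $I(Y)\to H$. For $Y=X(D)$, such a fiber is the zero scheme of a section of a vector bundle whose top Chern class has degree $1$, because two general quadratic forms have a unique common system of axes (Lemma \ref{axes}). For general $Y$, we map the generic frame of $X(D)$ linearly onto a frame of $Y$. Resolving the indeterminacies of this construction twists the bundle only by squares of line bundles, so the degree remains odd. No degeneration can occur at a point of odd degree, because $D$ remains a division algebra there (Proposition \ref{exist}). For the generic pair of forms the fiber is finite, and B\'ezout's theorem bounds it (Proposition \ref{bound}). The bound survives specialization (Lemma \ref{spec}).
\end{proof}

We begin with the observation that rules out degenerations.

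\begin{lemma}
\label{frame}
Let $K/F$ be a field extension such that $D_K$ is a division algebra. Let $E$ be a commutative $K$-algebra of dimension $d$, and let $z\in X(V)(E)$. Then $E$ is a separable field extension of $K$, and the $d$ conjugates of $z$ are linearly independent.
\end{lemma}

\begin{proof}
A residue field of $E$ splits $D_K$, so its degree over $K$ is a multiple of $d$. Therefore $E$ is a field. It is separable because $d$ is a power of $2$. The conjugates of $z$ are $d$ submodules of reduced dimension $1$, and their sum descends to a nonzero submodule of $V_K$. The reduced dimension of this submodule is a multiple of $d$, so the sum is direct.
\end{proof}

In particular, for $Y\subset X(V)$ and $L/F$ of odd degree, the $L$-points of $\Phi(Y)$ are the frames on $Y_L$.

Put $T=\Phi(X(D))$. This is a geometrically integral variety of dimension $2m$, parametrizing the unordered decompositions $D=J_1\oplus\dots\oplus J_d$ into right ideals of reduced dimension $1$. The subspaces
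$$
\{s\in S\mid \tau(J_a)\,s\,J_b=0\ \text{ for all }a\ne b\}
$$
form a subbundle $\Delta$ of rank $d$ in the trivial bundle with fiber $S$.

\begin{lemma}
\label{axes}
The variety $T$ is open and dense in a projective variety $\bar T$ with the following properties:
\begin{enumerate}
\item
every closed point of odd degree on $\bar T$ lies in $T$;
\item
$\Delta$ extends to a subbundle of $S\otimes\cO_{\bar T}$;
\item
the quotient bundle $\cN$, of rank $m$, satisfies $\deg\big(c_m(\cN)^2\cap[\bar T]\big)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $T$ is open in the Hilbert scheme of subschemes of length $d$ of $X(D)$. The bundle $\Delta$ defines a morphism from $T$ to the grassmannian of $d$-planes in $S$. Let $\bar T$ be the closure of its graph in the product of the Hilbert scheme and the grassmannian. Then (2) holds by construction. Property (1) follows from Lemma \ref{frame}, since $D$ remains a division algebra over odd degree extensions.

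The total space of $\Delta\oplus\Delta$ is the zero scheme, in $\bar T\times S\times S$, of the tautological section of $\cN\oplus\cN$, and this section is regular. Restricting to the generic point of $S\times S$, we see that the number in (3) is the degree of the projection $\Delta\oplus\Delta\to S\times S$. Consider the pairs $(s_1,s_2)$ for which $s_1$ is invertible and $s_1^{-1}s_2$ has $d$ distinct eigenvalues on $U$. For such a pair, the eigenlines of $s_1^{-1}s_2$ form the unique decomposition of $U$ into lines pairwise orthogonal for both forms. This gives a rational inverse of the projection, which therefore has degree $1$.
\end{proof}

The next proposition contains the main step.

\begin{prop}
\label{exist}
Assume that $Y$ has a closed point of odd degree over every splitting field of $D$. Then the fiber of $I(Y)$ over any $(h_1,h_2)\in H(F)$ has a closed point of odd degree.
\end{prop}

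\begin{proof}
The generic point of $T$ is given by an \'etale $F(T)$-algebra $E$ of rank $d$ and a point $J\in X(D)(E)$. Let $K'/F(T)$ be a union of odd degree extensions such that all finite extensions of $K'$ have $2$-power degree. (Take the fixed field of a Sylow $2$-subgroup over the perfect closure.) Each factor of $E\otimes K'$ splits $D$ and has no proper extension of odd degree. Hence $Y(E\otimes K')\ne\emptyset$. It follows that for some finite extension $K/F(T)$ of odd degree there is a point
$$
(M_1,M_2)\in Y(E\otimes_{F(T)} K).
$$

Over a separable closure $K_s$, write $J_a$ and $M_{j,a}$, for $a=1,\dots,d$, for the conjugates of $J$ and $M_j$. For $j=1,2$, the vector space
$$
\{x\in (V_j)_{K_s}\mid xJ_a\subset M_{j,a}\ \text{ for all }a\}\simeq
\bigoplus_a\Hom_{D_{K_s}}(J_a,M_{j,a})
$$
has dimension $d$ and is stable under the Galois group. So it contains a nonzero element $x_j\in(V_j)_K$.

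Let $\PP(V_j)$ be the projective space of $V_j$ viewed as an $F$-vector space. Choose an integral projective $F$-variety $\Gamma$ with function field $K$ on which the inclusion $F(T)\subset K$ and the elements $x_1,x_2$ define a morphism
$$
\Gamma\to\bar T\times\PP(V_1)\times\PP(V_2).
$$
We do not need $\Gamma$ to be smooth. Let $\cL_j$ be the pull-back of $\cO(1)$ from $\PP(V_j)$. The map $V_j\to S$, $x\mapsto h_j(x,x)$, is quadratic. Reducing it modulo $\Delta$ for $j=1,2$, we get a section $s$ of the bundle
$$
\mathcal E=(\cN\otimes\cL_1^{\otimes2})\oplus(\cN\otimes\cL_2^{\otimes2})
$$
on $\Gamma$. The rank of $\mathcal E$ is $2m=\dim\Gamma$. A twist by the square of a line bundle does not change Chern classes modulo $2$. By the projection formula and Lemma \ref{axes},
$$
\deg\big(c_{2m}(\mathcal E)\cap[\Gamma]\big)\equiv
[K:F(T)]\cdot\deg\big(c_m(\cN)^2\cap[\bar T]\big)\equiv1\pmod 2.
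$$
This $0$-cycle class vanishes on the complement of the zero scheme of $s$, so it comes from that zero scheme. Consequently $s$ vanishes at a closed point $\gamma$ of odd degree.

Let $\Gamma^\circ\subset\Gamma$ be the open subset of points which lie over $T$ and for which the maps $D\to V_j$, $c\mapsto x_jc$, are both injective. The point $\gamma$ lies over $T$ by Lemma \ref{axes}. Since $D_{F(\gamma)}$ is a division algebra, every nonzero element of $(V_j)_{F(\gamma)}$ gives an injective map. Thus $\gamma\in\Gamma^\circ$. In particular, $\Gamma^\circ$ contains the generic point of $\Gamma$.

The rule
$$
(\{J_a\},x_1,x_2)\longmapsto\{(x_1J_a,\,x_2J_a)\}
$$
defines a morphism $\Gamma^\circ\to\Phi\big(X(V_1)\times X(V_2)\big)$. By the choice of $x_1$ and $x_2$, it sends the generic point into the closed subscheme $\Phi(Y)$. Therefore it factors through $\Phi(Y)$. At $\gamma$, the vanishing of $s$ means that
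$$
h_j(x_jJ_a,x_jJ_b)=\tau(J_a)\,h_j(x_j,x_j)\,J_b=0\qquad(a\ne b,\ j=1,2).
$$
So the image of $\gamma$ is a point of odd degree in the required fiber.
\end{proof}

The variety $\Gamma$ involves uncontrolled choices, so this proof gives no bound by itself. We apply it to the generic pair of forms and then specialize. Although $\Phi(Y)$ is not complete in general, points of odd degree do specialize.

\begin{lemma}
\label{spec}
If the generic fiber of $I(Y)\to H$ has a closed point of odd degree $\nu$, then the fiber over any rational point of $H$ has a closed point of odd degree at most $\nu$.
\end{lemma}

\begin{proof}
First let $R\supset F$ be a discrete valuation ring, with fraction field $K$ and residue field $\kappa$, such that $D_\kappa$ is a division algebra. We claim that every $K$-point of $\Phi(Y)$ extends to $R$. Such a point is an \'etale $K$-algebra $E$ of rank $d$ with a point $z\in Y(E)$. The integral closure $R'$ of $R$ in $E$ is free of rank $d$, and $z$ extends to $R'$ because $Y$ is projective. By Lemma \ref{frame}, applied to $R'\otimes_R\kappa$ and to each $V_j$, the algebra $R'$ is \'etale over $R$ and the independence condition holds in the closed fiber. This proves the claim.

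Now choose affine coordinates $t_1,\dots,t_r$ on $H$ centered at the given point, and put $K_i=F(t_1,\dots,t_i)$. Suppose that the fiber over $(t_1,\dots,t_i,0,\dots,0)$ has a point over an extension $K/K_i$ of odd degree at most $\nu$. The integral closure of $K_{i-1}[t_i]$ in $K$ is finite. Hence $[K:K_i]$ is the sum, over the extensions of the $t_i$-adic valuation, of the products of the ramification index and the residue degree. One of these residue degrees is therefore odd, and it is at most $\nu$.

Let $R$ be the corresponding valuation ring. Its residue field has odd degree over a purely transcendental extension of $F$, so the claim applies. Since $I(Y)$ is closed in $\Phi(Y)\times H$, we obtain an $R$-point of $I(Y)$. Its reduction lies over $(t_1,\dots,t_{i-1},0,\dots,0)$. We conclude by descending induction on $i$.
\end{proof}

Over $F_s$, let $\eta_j$ be the hyperplane class of $X(V_j)$, and let $\eta_{j,a}$ be its pull-back to $Y^d$ through the $a$th factor. If $Y$ is a subvariety of dimension $d-1$, then $\dim Y^d=2m$, and we put
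\begin{equation}
\label{def-B}
B(Y)=\frac1{d!}\deg\Big(\prod_{a<b}(\eta_{1,a}+\eta_{1,b})(\eta_{2,a}+\eta_{2,b})\cap[Y^d_{F_s}]\Big).
\end{equation}

\begin{prop}
\label{bound}
Let $Y$ be a subvariety of dimension at most $d-1$ which has a closed point of odd degree over every splitting field of $D$. Then $\dim Y=d-1$, and the fiber of $I(Y)$ over any rational point of $H$ has a closed point of odd degree at most $B(Y)$.
\end{prop}

\begin{proof}
The algebra $D$ remains a division algebra over $F'=F(H)$. By Proposition \ref{exist}, applied over $F'$, the generic fiber of $I(Y)\to H$ has a closed point $P$ of odd degree $\nu$. On the other hand,
$$
\dim I(Y)=d\dim Y+\dim H-2m\le\dim H.
$$
Hence $\dim Y=d-1$ and the generic fiber is finite.

Let $Z\subset Y^d_{F'}$ be defined by the $2m$ orthogonality conditions for the generic pair of forms. Each condition is the vanishing of a section of a globally generated line bundle, with geometric class $\eta_{j,a}+\eta_{j,b}$. So the degree of the corresponding intersection product is $d!\,B(Y)$. The open part $Z\cap Y^{d,\circ}_{F'}$ is an \'etale cover of degree $d!$ of the generic fiber. The points above $P$ are therefore isolated in $Z$, and their degrees add up to $d!\,\nu$.

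Each isolated point contributes at least its degree to the intersection product. All other contributions are nonnegative, because the line bundles are globally generated \cite[\S\S12.1--12.2]{F}. Thus $\nu\le B(Y)$, and Lemma \ref{spec} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Write $A=\End_DV$, take $V_1=V_2=V$, and let $h_j$ be a form to which $\sigma_j$ is adjoint. The first assertion is Proposition \ref{exist}.

Let $Y$ be a subvariety of odd degree $\delta$. Over a splitting field it carries a $0$-cycle of degree $\delta$, so it satisfies the hypothesis. Suppose that $\dim Y\ge d$. For $\lambda\in\Hom_D(V,D)$ nonzero, $X(\ker\lambda)$ is geometrically a linear subspace of codimension $d$, and over $F_s$ all such subspaces arise from surjective maps $\lambda$. Since $F$ is infinite, we can choose $\lambda$ over $F$ so that $X(\ker\lambda)$ meets $Y$ properly. The intersection cycle is effective of degree $\delta$, so one of its components has odd degree at most $\delta$. Repeating this, we may assume that $\dim Y\le d-1$.

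Proposition \ref{bound} now applies. The product in (\ref{def-B}) expands into $4^m$ monomials. Since $\eta_1=\eta_2$ on $Y$, each of them has degree $0$ or $\delta^d$. Hence $B(Y)\le4^m\delta^d/d!$.
\end{proof}

Both examples below use the Veronese embeddings of $X(D)$. The embedding of degree $e$ takes values in the Severi-Brauer variety of an algebra Brauer-equivalent to $D^{\otimes e}$. For odd $e$, it therefore takes values in $X(V)$ for some $D$-module $V$.

\begin{example}
\label{sharp}
The exponent of $\delta$ in Theorem \ref{general} cannot be lowered. Let $e$ be odd and nonzero in $F$, and let $Y\subset X(V)$ be the image of the Veronese embedding of degree $e$. The degree of $Y$ is $\delta=e^{d-1}$. The scheme $I(Y)$ is geometrically integral, and we have seen that its generic fiber over $H$ is finite and nonempty. So this fiber is the spectrum of a field, of some degree $\nu$ over $F'=F(H)$. For the two involutions adjoint to the generic forms, every extension $L/F'$ as in Theorem \ref{general} has degree divisible by $\nu$. We show that $\nu\ge\delta^d$.

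We may work over an algebraic closure of $F$. The morphism
$$
\pi:Y\simeq\PP^{d-1}\to\PP^{d-1},\qquad(u_1:\dots:u_d)\mapsto(u_1^e:\dots:u_d^e),
$$
is induced by a linear projection of $W$. Choose $d$ independent points of $\PP^{d-1}$ with all coordinates nonzero. Each of them has $\delta$ preimages. Choose two symmetric bilinear forms for which these points are the unique common orthogonal system of $d$ independent points, and pull the forms back to $W$. In the corresponding fiber of $I(Y)$, the $d$-tuples with independent images under $\pi$ form an open subset consisting of $\delta^d$ points. Since $H$ is normal, Zariski's main theorem shows that a fiber has at most $\nu$ isolated points. Thus $\nu\ge\delta^d$.
\end{example}

\begin{example}
\label{three}
Let $D$ be a quaternion division algebra and let $Y\subset X(D^2)$ be the image of the Veronese embedding of degree $3$. Geometrically $Y$ is a twisted cubic, the base locus of a net of quadrics whose general member is smooth. The hermitian forms vanishing on $Y$ thus form a space with a basis of three nondegenerate forms. The three adjoint involutions have a common nonzero isotropic ideal over every splitting field. They have none over an odd degree extension: such an ideal would have even reduced dimension, and $Y$ contains no line. Since a frame on $Y$ orthogonal for all three would span such an ideal, Theorem \ref{general} also fails for three involutions.
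\end{example}

The bound (b) has a converse, which is an explicit form of Springer's theorem. It shows that a uniform bound on the degrees of separable extensions in (3) would itself force a uniform bound on the least possible $e$.

\begin{prop}
\label{converse}
In Theorem \ref{main}, assume that $\sigma_1=\sigma_2$ becomes isotropic over a separable extension $L/F$ of odd degree $n$. Then there is a rational map $X(1;D)\dashrightarrow Q$ of degree at most $n$.
\end{prop}

\begin{proof}
Write $L=F(\theta)$ and $A=\End_DV$. Let $h$ be a form to which $\sigma_1$ is adjoint, $b$ the corresponding bilinear form on $W$, and $x\in V_L$ a nonzero isotropic vector. Let $\theta_1,\dots,\theta_n$ and $x_1,\dots,x_n\in\Hom(U,W)$ be the conjugates of $\theta$ and $x$. For the generic vector $u$ of $U$, put
$$
C_{ii}=0,\qquad C_{ij}=\frac{b(x_iu,x_ju)}{\theta_i-\theta_j}\quad(i\ne j).
$$
This is an alternating form on $L\otimes_FF_s(U)=F_s(U)^n$, of some rank $2\rho<n$. There is an $F$-subspace of $L$ of dimension $2\rho+1$ on which $C$ still has rank $2\rho$. The principal pfaffians of size $2\rho$ of this restriction give a nonzero vector $(c_1,\dots,c_n)$ in the radical of $C$, homogeneous of degree $2\rho$ in $u$. Consider the nonzero rational function
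$$
v(t)=\sum_i\frac{c_i\,x_iu}{t-\theta_i}.
$$
The function $b(v(t),v(t))$ vanishes at infinity and has no double poles. Its residue at $\theta_i$ is $2c_i\sum_jC_{ij}c_j=0$. So it is identically zero. The first nonzero coefficient $\sum_i\theta_i^kc_i\,x_iu$ in the expansion of $v$ at infinity is therefore isotropic. It is homogeneous of degree $2\rho+1\le n$ in $u$. The construction is symmetric in the conjugates, and rescaling $u$ or $b$ only rescales the result. Hence the rational map obtained is defined over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L/F$ have odd degree. If a frame on $Q_L$ is orthogonal for both involutions, the sum of its $d$ ideals is isotropic for both and is defined over $L$. Applying Theorem \ref{general} to $Y=Q$, we get $(1)\Rightarrow(3)$. Applying it to a subvariety of $Q$ of odd degree, we get (a).

If (3) holds, then $Q_L$ contains a subvariety of degree $1$. Its push-forward to $Q$ is a cycle of degree $[L:F]$, and (2) follows.

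If (2) holds, then over any splitting field $Q$ is an intersection of two quadrics $q_1=q_2=0$ with a point of odd degree. By Springer's theorem \cite[Corollary 18.5]{EKM}, the form $q_1+tq_2$ is isotropic over the rational function field in $t$. By the Amer-Brumer theorem \cite[Proposition 17.14]{EKM}, the forms $q_1$ and $q_2$ then have a common nontrivial zero. This is (1).

It remains to prove (b). Write $A=\End_DV$, take $V_1=V$ and $V_2=D$, and let $Y\subset Q\times X(D)$ be the closure of the graph of the given rational map. Being birational to $X(D)$, the variety $Y$ has dimension $d-1$ and has a rational point over every splitting field. Over $F_s$, it is the blow-up of the base ideal of the map, and $e\eta_2-\eta_1$ is the class of the exceptional divisor. Since $\eta_1$ and $\eta_2$ are globally generated, it follows that
$$
\deg\big(\eta_1^i\eta_2^{d-1-i}\cap[Y_{F_s}]\big)\le e^i\qquad(0\le i\le d-1).
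$$
Each of the $4^m$ monomials in (\ref{def-B}) contains exactly $m$ factors of the form $\eta_{1,a}$. Hence $B(Y)\le(4e)^m/d!$.

Apply Proposition \ref{bound} to a form $h_1$ to which $\sigma_1$ is adjoint and to any form $h_2$. We obtain a point of $I(Y)$ over an extension $L/F$ of odd degree at most $(4e)^m/d!$. Its projection to $X(V)$ is a frame on $Q_L$ orthogonal for $\sigma_1$. So $\sigma_1$ is isotropic over $L$.
\end{proof}

\end{document}
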